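\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title{Independent rows, greedy scans, and $k$-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia proved that, for each fixed $k$, one can decide in polynomial time whether a matrix is a $k$-product and find its factors. Their proof minimizes a symmetric submodular function defined by mutual information.

We give a short, self-contained proof that uses only counting. Start with a set consisting of one row, and repeatedly replace it by the complement of a maximal set of rows independent of it. A one-line identity shows that the set never leaves the factor in which it started. On an $m\times n$ matrix, the resulting algorithm can be implemented in time $O(m^k n\log n)$.
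\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A product of two objects is usually easy to form, but harder to recognize once its parts have been shuffled. This paper concerns the recognition of the matrix products studied by Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia~\cite{slack}. Their interest comes from geometry: on slack matrices, these operations describe Cartesian products and simplicial glued products of polytopes.

The \emph{$1$-product} $S_1\otimes S_2$ has one column for each pair formed by a column of $S_1$ and a column of $S_2$, namely the first placed on top of the second. Repeated columns count separately. For instance,
\[
\begin{pmatrix}1&2\end{pmatrix}\otimes\begin{pmatrix}3&4&4\end{pmatrix}
=\begin{pmatrix}1&1&1&2&2&2\\3&4&4&3&4&4\end{pmatrix}.
\]
All equalities between matrices are understood up to permuting rows and columns. A matrix \emph{is a $1$-product} if it equals $S_1\otimes S_2$ with $S_1,S_2$ non-empty.

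An ordered list of $k-1$ rows of a matrix $S$ is \emph{special} if the restrictions of the columns to these rows are exactly the zero vector $e_0$ and the unit vectors $e_1,\dots,e_{k-1}$, each occurring at least once. The \emph{block} $S[j]$ consists of the columns with restriction $e_j$, with the special rows deleted. If $S_1$ and $S_2$ each come with $k-1$ special rows, then $S_1\otimes_k S_2$ is the matrix with $k-1$ special rows whose blocks are
\[
S_1[j]\otimes S_2[j],\qquad j=0,\dots,k-1.
\]
For $k=1$ there is a single block, and we recover $S_1\otimes S_2$. For $k\geq2$, a matrix $S$ \emph{is a $k$-product} if $S=S_1\otimes_k S_2$, where each factor has fewer rows and fewer columns than $S$.

Our goal is a simple proof of the main theorem of~\cite{slack}.

\begin{thm}[Aprile \emph{et al.}~{\cite[Theorem 1]{slack}}]\label{thm:main}
Fix $k\geq1$. Given $S\in\R^{m\times n}$, one can decide in time polynomial in $m$ and $n$ whether $S$ is a $k$-product and, if so, find factors $S_1,S_2$ together with their special rows.
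\end{thm}

The proof in~\cite{slack} measures the dependence between a set of rows and its complement by mutual information. It then invokes the submodularity of this function and Queyranne's minimization algorithm~\cite{queyranne}. The authors remark that they know no simpler argument. We never measure dependence: we only ask whether two sets of rows are independent, and we collect rows greedily. The justification is the identity~\eqref{eq:key} below, and no outside theorem is used. The algorithm accesses the entries of $S$ through comparisons only. It can be implemented in time $O(m^kn\log n)$, whereas the bound stated in~\cite{slack} is $O(m^{k+3}(m+n))$.

The closest earlier algorithm is due to Ryabko~\cite{ryabko}, who splits a family of random variables into independent clusters. The plan of growing a set from one element without leaving its cluster is already there. He finds one new element per pass by comparing values of mutual information or, equivalently, by testing conditional independence given a varying set of other variables. His analysis uses the monotonicity of mutual information. Our observation is that these tools can be dropped, because \emph{every} maximal set independent of the current one contains all the other clusters (Lemma~\ref{lem:key}). All remaining rows can therefore be absorbed at once, which also brings the number of passes down to $O(\log n)$.

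Related questions arise for databases. For $k=1$ and distinct columns, the problem is the factorization of a relation, for which Olteanu, Koch and Antova~\cite{oka} gave an efficient recursive algorithm. In the same setting, Gurov and Markov~\cite{gm} repeatedly merge minimal correlated sets, using the fact that such a set lies in one factor. Another route encodes a table as a multilinear polynomial and factors it by means of polynomial identity tests or polynomial greatest common divisors, see Shpilka and Volkovich~\cite{sv} and Emelyanov and Ponomaryov~\cite{ep}.

Two elementary ingredients of our proof are known, and we prove both. Lemma~\ref{lem:product}, which translates products into independence, is from~\cite{cartesian,slack}. The computation~\eqref{eq:key} is an instance of one of the axioms for independence studied by Geiger, Paz and Pearl~\cite{gpp}.

\smallskip

\noindent{\bfseries Paper Outline.}
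Section~\ref{sec:def} contains the two lemmas on independence. Section~\ref{sec:algorithms} describes the algorithm and proves Theorem~\ref{thm:main}. Its last part, which the theorem does not need, establishes the sharper running time.

\section{Independence, separators, and $k$-products}\label{sec:def}

In this section we fix $k-1$ special rows of $S$ (none if $k=1$) and let $R$ be the set of the other rows. For $X\subseteq R$, put $\ov X:=R\setminus X$.

For $c\in\R^R$, let $p_X(j,c)$ be the fraction of the columns of $S[j]$ that agree with $c$ on $X$. Two disjoint sets $X,Y\subseteq R$ are \emph{independent}, written $X\perp Y$, if
\[
p_{X\cup Y}=p_X\,p_Y .
\]
This says that, in each block, the restrictions of a uniformly random column to $X$ and to $Y$ are independent. It can be tested in polynomial time by counting, since each block has at most $n$ restrictions to $X$ and at most $n$ to $Y$. We always have $X\perp\emptyset$. Moreover, independence is \emph{hereditary}: it passes to subsets of $X$ and $Y$, by summing over the values of the discarded rows.

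We call $A\subseteq R$ a \emph{separator} if $A\perp\ov A$. The complement of a separator is a separator.

\begin{lem}[Aprile \emph{et al.}~\cite{cartesian,slack}]\label{lem:product}
Let $\emptyset\neq A\subsetneq R$. Then $A$ is a separator if and only if $S=S_1\otimes_kS_2$ for matrices $S_1,S_2$ whose non-special rows correspond to $A,\ov A$ respectively. Given a separator, such matrices can be found in polynomial time.
\end{lem}

\begin{proof}
A uniformly random column of $S_1[j]\otimes S_2[j]$ consists of independently chosen columns of $S_1[j]$ and $S_2[j]$. This gives the ``if'' direction.

Conversely, let $A$ be a separator and fix $j$. Let $M_{ab}$ be the multiplicity of the column $(a,b)$ in $S[j]$, where $a$ and $b$ range over the restrictions to $A$ and $\ov A$ that occur in $S[j]$. By independence, $M$ is a positive integer matrix of rank one. Divide its first row by the greatest common divisor of that row to obtain a vector $v$. Then $M_{ab}=u_av_b$ for positive rationals $u_a$. The reduced denominator of $u_a$ divides every $v_b$, so $u_a$ is an integer. Let $S_1[j]$ have $u_a$ copies of each $a$, and let $S_2[j]$ have $v_b$ copies of each $b$. Then $S[j]=S_1[j]\otimes S_2[j]$. Doing this for every $j$ and appending the special rows gives $S_1$ and $S_2$.
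\end{proof}

The next lemma lets us enlarge a subset of a separator without knowing the separator.

\begin{lem}\label{lem:key}
Let $X\subseteq R$, and let $Y\subseteq\ov X$ be inclusionwise maximal with $X\perp Y$. Then every separator that contains $X$ also contains $\ov Y$.
\end{lem}

\begin{proof}
Let $A\supseteq X$ be a separator and put $W:=Y\cap A$. By heredity, $X\perp W$, and both $X\cup W$ and $W$ are independent of $\ov A$. Hence
\begin{equation}\label{eq:key}
p_{X\cup W\cup\ov A}\;=\;p_{X\cup W}\,p_{\ov A}\;=\;p_X\,p_W\,p_{\ov A}\;=\;p_X\,p_{W\cup\ov A}.
\end{equation}
So $X$ is independent of $W\cup\ov A=Y\cup\ov A$. By maximality, $\ov A\subseteq Y$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We now iterate Lemma~\ref{lem:key} to find separators. This settles the case $k=1$ immediately. For larger $k$, it remains to choose the special rows and to check that the factors are smaller than $S$.

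\subsection{Recognizing $1$-products via greedy scans}

Keep the notation of Section~\ref{sec:def}, with $k$ arbitrary. Given $r\in R$, set $X:=\{r\}$ and repeat the following two steps as long as $X$ is not a separator.

\smallskip
\begin{enumerate}
\item[(i)] Set $Y:=\emptyset$. Scan the rows $s\in\ov X$, adding $s$ to $Y$ whenever $X\perp Y\cup\{s\}$.
\item[(ii)] Replace $X$ by $\ov Y$.
\end{enumerate}

\begin{prop}\label{prop:greedy}
The procedure stops after $O(m^2)$ independence tests. Its final set, denoted by $K(r)$, is the smallest separator containing $r$.
\end{prop}

\begin{proof}
In each iteration $X\perp Y$ holds and $X\perp\ov X$ fails, so $Y\subsetneq\ov X$ and step~(ii) strictly enlarges $X$. Thus a separator is reached in fewer than $m$ iterations. By heredity, a row rejected during a scan cannot be added at the end of that scan either, so $Y$ is maximal. By Lemma~\ref{lem:key}, every separator containing $r$ therefore contains $X$ throughout.
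\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=1$]
Pick any row $r$. By Lemma~\ref{lem:product}, $S$ is a $1$-product if and only if there is a separator other than $\emptyset$ and $R$. Such a separator or its complement contains $r$, so one exists if and only if $K(r)\neq R$. In that case Lemma~\ref{lem:product}, applied to $K(r)$, gives the factors.
\end{proof}

As an example, the rows of
\[
\begin{pmatrix}0&0&1&1\\0&1&0&1\\0&1&1&0\end{pmatrix}
\]
are pairwise independent. Starting from $X=\{1\}$, the first scan accepts row $2$ and rejects row $3$, so $X$ becomes $\{1,3\}$. The second scan rejects row $2$. Hence the matrix is not a $1$-product.

We note that the unique partition of the rows into minimal separators, proved in~\cite[Section~3.1]{slack} by submodularity, also follows. If $s\in K(r)$, then $r\in K(s)$, since otherwise $\ov{K(s)}$ would be a separator containing $r$ but not $s$. So $K(s)=K(r)$. The sets $K(r)$ thus partition $R$, and they are exactly the minimal non-empty separators.

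\subsection{From $1$-products to $k$-products}

For $k\geq2$ we enumerate the special rows, as in~\cite{slack}. The argument above then finds factors with fewer rows than $S$ whenever they exist. The definition also asks for fewer columns, a point that the proof in~\cite{slack} does not discuss. It only matters when there is a \emph{flat} row, by which we mean a row of $R$ that is constant on each block.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq2$]
Try each of the $O(m^{k-1})$ lists of special rows with $|R|\geq2$. In a decomposition $S=S_1\otimes_kS_2$, both factors have fewer rows than $S$ exactly when both have a non-special row. If $S_1[j]$ and $S_2[j]$ have $\alpha_j$ and $\beta_j$ columns, then $S_1,S_2,S$ have $\sum_j\alpha_j$, $\sum_j\beta_j$, $\sum_j\alpha_j\beta_j$ columns respectively. So both factors have fewer columns than $S$ exactly when some $\alpha_i\geq2$ and some $\beta_j\geq2$. We search for decompositions of two kinds.

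\smallskip
\noindent(a) \emph{Each factor contains a non-flat row of $R$.} Then the size conditions hold automatically. Pick any non-flat row $r\in R$; if there is none, this case does not occur. By Lemma~\ref{lem:product} and Proposition~\ref{prop:greedy}, such a decomposition exists if and only if $\ov{K(r)}$ contains a non-flat row, and then $K(r)$ yields one.

\smallskip
\noindent(b) \emph{All non-special rows of one factor, say $S_2$, are flat.} Then each $S_2[j]$ consists of $\beta_j$ equal columns, so $\beta_j$ divides all column multiplicities of $S[j]$. The size conditions give an index $j$ with $\beta_j\geq2$ and $\beta_j+k-1<n$. Hence there are
\begin{equation}\label{eq:flat}
\begin{gathered}
\text{a flat row $s$, an index $j$, and an integer $d$ with $2\leq d\leq n-k$}\\
\text{that divides all column multiplicities of $S[j]$.}
\end{gathered}
\end{equation}
Conversely, suppose that $s,j,d$ are as in~\eqref{eq:flat}. Obtain $S_1$ from $S$ by deleting $s$ and dividing the multiplicities in block $j$ by $d$. Obtain $S_2$ from $S$ by keeping only $s$ and the special rows, with $d$ columns from block $j$ and one from each other block. Then $S=S_1\otimes_kS_2$. Here $S_1$ has lost a row and at least one column, while $S_2$ has $k<m$ rows and $d+k-1<n$ columns. So it suffices to test~\eqref{eq:flat} for all $s,j,d$.

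\smallskip
Every decomposition is of kind (a) or (b), and both searches take polynomial time. If both fail for every list of special rows, then $S$ is not a $k$-product.
\end{proof}

\subsection{Bounding the running time}

The proof of Theorem~\ref{thm:main} is complete. We finish by showing that the same algorithm is fast. Comparisons of entries and operations on integers of $O(\log(mn))$ bits are counted at unit cost.

\begin{prop}\label{prop:time}
For fixed $k$ and $n\geq2$, the algorithm can be implemented in time $O(m^kn\log n)$.
\end{prop}

\begin{proof}
We first bound the number $T$ of iterations needed to compute $K(r)$. Let $X_1\subsetneq\dots\subsetneq X_{T+1}$ be the successive values of $X$. Let $\nu(X)$ be the product, over all blocks, of the number of distinct restrictions to $X$ of the columns of the block. Then $1\leq\nu(X)\leq n^k$. For $t<T$, pick $s\in X_{t+2}\setminus X_{t+1}$. This row was accepted in scan $t$, so $X_t\perp\{s\}$. It was rejected in scan $t+1$, so it is not flat, because adding a flat row preserves independence. Therefore
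\[
\nu(X_{t+2})\geq\nu(X_t\cup\{s\})=\nu(X_t)\,\nu(\{s\})\geq2\nu(X_t),
\]
which gives $T\leq2k\log_2n+1$.

Next we implement an iteration in time $O(mn)$. Sort each row once at the outset and encode its entries by their ranks, in total time $O(mn\log n)$. Represent a set $W\subseteq R$ by labelling the columns with integers in $\{1,\dots,n\}$, so that two columns have the same label exactly when they lie in the same block and agree on $W$. Labels for the union of two sets are obtained in time $O(n)$ by radix sorting pairs of labels. Let $N_W(\ell)$ be the number of columns with the same label as column $\ell$. Then $X\perp Y$ if and only if
\[
N_{X\cup Y}(\ell)\,N_\emptyset(\ell)=N_X(\ell)\,N_Y(\ell)\qquad\text{for }\ell=1,\dots,n.
\]
Indeed, this says that $p_{X\cup Y}=p_Xp_Y$ on the pairs of restrictions that occur together in a block. In each block both sides sum to $1$ over all pairs, so both then vanish on the remaining pairs. A test thus takes time $O(n)$, and an iteration uses $O(m)$ unions and tests.

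Finally, the flat rows and the column multiplicities are found in time $O(mn)$. Condition~\eqref{eq:flat} is tested in time $O(n\log n)$ by computing the greatest common divisor of the multiplicities in each block and trying every $d$. The matrices $M$ in Lemma~\ref{lem:product} have at most $n$ entries in total, so the factors are built in time $O(mn+n\log n)$. Each of the $O(m^{k-1})$ lists of special rows therefore costs $O(mn\log n)$.
\end{proof}

\end{document}
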